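\documentclass[preprint,aps,eqsecnum,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\title{Stability and cutoff independence of the resummed dynamics
of coupled bosonic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Preheating in multi-field models is often studied with renormalized
equations for the mean fields and their fluctuations. Renormalization
makes these equations finite, but it does not guarantee that their
solutions exist for long, or that they are insensitive to the momentum
cutoff. We settle both questions in the Hartree approximation, for any
number of scalar fields, any renormalizable potential that is bounded
below, and a prescribed spatially flat expanding background. An exact
decomposition of the renormalized energy shows that, below the Landau
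pole, every Gaussian state evolves without singularity, with bounds
that are uniform in the cutoff $\Lambda$. For adiabatic initial states
and a range of cutoffs that is exponentially large in the inverse
coupling, we prove that the full nonlinear evolution depends on
$\Lambda$ only at order $\Lambda^{-2}$. In contrast, for even
potentials the one-loop equations at fixed cutoff have solutions that
diverge in finite time exactly when the quartic interaction is not
convex. This includes the standard two-field reheating model and the
supersymmetric hybrid model. For the latter we obtain an explicit
bound on the resummed spinodal fluctuations, valid at all times.
\end{abstract}
\maketitle

\section{Introduction}

The transfer of energy from the inflaton to other fields is one of the
main applications of quantum field theory out of equilibrium. It can
proceed by parametric resonance \cite{kls} or, in hybrid models
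\cite{linde}, by spinodal instability. In both cases the fluctuations
grow until they react back on the mean fields, and when several fields
have expectation values they also mix. A description of this stage
must be renormalized, and it must remain under control after the
fluctuations have become large.

\vskip7pt

For a single field, renormalized evolution equations go back to Cooper
and Mottola \cite{cm}. Boyanovsky, de Vega and Holman treated the
Hartree approximation in an expanding universe \cite{bvh}, and Baacke,
Heitmann and P\"atzold developed a scheme suited to dimensional
regularization \cite{bhp}. In 2001 Cormier, Heitmann and Mazumdar
\cite{chm} renormalized the one-loop equations for $N$ mixing fields
with a general quartic potential in Minkowski space. They applied them
to a reheating model and to a supersymmetric hybrid model, and found
numerically that back reaction limits particle production in the
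latter. Baacke and Heinen then renormalized the Hartree equations of
the hybrid model in flat space \cite{bh}, and Fej\H{o}s, Patk\'os and
Sz\'ep constructed Hartree counterterms for general multicomponent
models \cite{fps}. In 2010 Baacke, Covi and Kevlishvili extended the
one-loop theory of coupled fields to an expanding universe \cite{bck}.
More recently Kainulainen and collaborators have studied the Hartree
dynamics of a scalar field during reheating \cite{kk}, its extension
by collision terms \cite{knv}, and the two-field Hartree effective
potential \cite{bk}.

\vskip7pt

These works show that the divergences can be removed from the
equations. Two questions about the solutions remain. The first is
stability. A renormalized variance is not a positive matrix, so the
renormalized energy need not inherit the lower bound of the classical
potential. The second is the cutoff. The resummed equations have a
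Landau pole, and a cutoff must be kept below it. Insensitivity to this
cutoff is expected on the basis of power counting and numerical
experience (see Ref.~\cite{rs} for the equilibrium case), but the
error feeds back into an unstable nonlinear system. To our knowledge
neither question has been settled for the resummed dynamics.

\vskip7pt

The closest rigorous results concern a single free quantum field
coupled to a classical one. Pinamonti and Siemssen continued solutions
of the semiclassical Einstein equation with conformal coupling up to a
singularity \cite{ps}. Meda, Pinamonti and Siemssen proved local
existence for general curvature coupling \cite{mps}, and
Ju\'arez-Aubry, Miramontes and Sudarsky treated a scalar analogue
perturbatively \cite{jms}. From Ref.~\cite{mps} we take the idea of
isolating the singular, state independent part of the response before
estimating the rest. The use of an energy measured from the vacuum to
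obtain global solutions is known from the mean field theory of the
Dirac sea \cite{hls}, and the stability of the static Gaussian energy
of one field was analyzed by Stevenson \cite{stev}.

\vskip7pt

We answer both questions for the whole class of stable potentials in
Ref.~\cite{chm}, with Hartree resummation and with a prescribed
expansion. The equations themselves are the natural common extension
of those in Refs.~\cite{chm,bh,bck}. What is new are three results on
their solutions. (I) Below the Landau pole the solutions never become
singular, and they obey bounds that are uniform in the cutoff. (II)
Solutions with different cutoffs differ by $O(\Lambda^{-2})$. At weak
coupling this can be made smaller than any power of the coupling, over
times of the order of the inverse coupling. (III) The first statement
is false for the one-loop equations, in both models of Ref.~\cite{chm}.
The main tool is an identity which writes the renormalized energy as a
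sum of terms that are separately bounded below. The mass matrix is
never diagonalized, so level crossings and tachyonic masses need no
special treatment.

\vskip7pt

The paper is organized as follows. We first set up and renormalize the
equations for $N$ fields. We then derive the energy identity and the
bounds that follow from it, estimate the cutoff dependence, and
compare with the one-loop equations. Finally we apply the results to
reheating and to supersymmetric hybrid inflation.

\section{N Fields}

We consider $N$ real scalar fields with canonical kinetic terms and
the potential
\be
V_0=A_i\Phi_i+\frac12 m_{ij}\Phi_i\Phi_j+V_3+V_4\;,\quad
V_3=\frac{g_{ijk}}{3!}\Phi_i\Phi_j\Phi_k\;,\quad
V_4=\frac{\lambda_{ijkl}}{4!}\Phi_i\Phi_j\Phi_k\Phi_l\;,
\ee
with totally symmetric coefficients. We assume only that $V_0$ is
bounded below and that $\lambda\neq0$. Flat directions are allowed.
The metric is $a^2(t)(dt^2-d\vec x^{\,2})$, where $a$ is a given
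smooth positive function on an arbitrary interval $0\le t\le t_*$ of
conformal time, with $a(0)=1$. After the rescaling $\Phi\to\Phi/a$ the
theory becomes a flat space theory with the potential
\be
V(\Phi,t)=V_4(\Phi)+a(t)V_3(\Phi)+V_2(\Phi,t)\;.
\ee
Here $V_2$ is a polynomial of degree at most two with smooth
coefficients. It contains $a^3A$, $a^2m$ and arbitrary couplings of
$\Phi_i$ and $\Phi_i\Phi_j$ to the curvature scalar $R$.

\vskip7pt

Primes denote derivatives with respect to the fields. For matrices we
write $X\cdot Y=\tr XY$ and $|X|^2=\tr X^\dagger X$, and a number
added to a matrix is multiplied by the unit matrix. We regard
$\lambda$ as the self-adjoint map
$(\lambda X)_{ij}=\lambda_{ijkl}X_{kl}$ on real symmetric matrices. It
is in general indefinite. Its largest eigenvalue $\lambda_+$ is
positive, because $V_4\ge0$ and $V_4$ does not vanish identically. We
also define
\be
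{\cal V}(\phi,D)=V(\phi)+\frac12V''(\phi)\cdot D
+\frac18D\cdot\lambda D\;.
\label{calV}
\ee
If $D\ge0$, this is the average of $V$ over a Gaussian distribution
with mean $\phi$ and covariance $D$.

\vskip7pt

We write $\Phi=\phi(t)+\sqrt\hbar\,X$ and keep the loop counting
parameter $0<\hbar\le1$. Small $\hbar$ at fixed $V$ is the regime of
preheating, with quartic couplings $\hbar\lambda$ and amplitudes of
order $\hbar^{-1/2}$. A homogeneous, isotropic Gaussian state is
described by the Fourier transforms $G$, $H$, $P$ of the symmetrized
correlators $\langle X_iX_j\rangle$, $\langle\dot X_iX_j\rangle$,
$\langle\dot X_i\dot X_j\rangle$. These real matrices satisfy the
uncertainty relation
\be
\begin{pmatrix}G&H^T+i/2\\H-i/2&P\end{pmatrix}\ge0\;.
\label{unc}
\ee
The mode equation $\ddot X+(k^2+M)X=0$ preserves Eq.~(\ref{unc}) and
gives
\be
\dot G=H+H^T,\quad \dot H=P-(k^2+M)G\;,\quad
\dot P=-(k^2+M)H^T-H(k^2+M)\;.
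\label{modes}
\ee
In the Hartree approximation the mean fields and the mass matrix obey
\begin{align}
&\ddot\phi+V'(\phi)+\frac\hbar2V'''(\phi)\cdot\Delta=0\;,
\label{mean}\\
&M=V''(\phi)+\frac\hbar2\lambda\Delta\;,
\label{gap}
\end{align}
where $\Delta$ is the renormalized value of $\langle X_iX_j\rangle$ at
coincident points. Dropping the last term of Eq.~(\ref{gap}) gives the
one-loop equations of Ref.~\cite{chm}.

\subsection{Divergence structure and renormalization}

Let $\mu$ be the renormalization scale and $\omega=\sqrt{k^2+\mu^2}$.
The divergences of $\langle X_iX_j\rangle$ are those of
$G_{\rm as}=1/(2\omega)-(M-\mu^2)/(4\omega^3)$; the remainder is
estimated in Sec.~\ref{cutoff}. In $3-\epsilon$ dimensions, with
comoving scale $a\mu$, the integral of $G_{\rm as}$ is
\be
-IM-\frac{\mu^2+M\ln a^2}{16\pi^2}\;,\qquad
I=\frac1{16\pi^2}\Big(\frac2\epsilon-\gamma_E+\ln4\pi\Big)\;.
\ee
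As in Refs.~\cite{bh,bck}, one counterterm proportional to $I|M|^2$
removes the pole, so that $\Delta=\Delta_{\rm bare}+IM$. With
Eq.~(\ref{gap}) this becomes
\be
\Delta=\big(1-\tfrac12\hbar I\lambda\big)^{-1}
\big[\Delta_{\rm bare}+IV''(\phi)\big]\;.
\ee
Inserting this in Eqs.~(\ref{mean}) and (\ref{gap}) displays all
counterterms. They do not depend on the state. A finite term in
$\Delta$ proportional to $a^2R$ \cite{bck} shifts $V$ by a multiple of
$a^2R\tr V''$, and we absorb it in $V_2$.

\vskip7pt

From now on $\int_k$ means $\int d^3k/(2\pi)^3$ over $k<\Lambda$. Since
\be
\int_k\Big(G_{\rm as}-\frac1{2k}\Big)
=-\frac{\mu^2+M[\ln(4\Lambda^2/\mu^2)-2]}{16\pi^2}+O(\Lambda^{-2})\;,
\ee
the $\overline{\rm MS}$ fluctuation integral is the limit
$\Lambda\to\infty$ of
\be
\Delta=Q+LM\;,\qquad Q=\int_k\Big(G-\frac1{2k}\Big)\;,\qquad
L=\frac{1+\ln(\Lambda/\Lambda_0)}{8\pi^2}\;,
\label{Delta}
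\ee
where $\Lambda_0=e^2a\mu/2$. We study Eqs.~(\ref{modes})--(\ref{gap})
with the expression (\ref{Delta}) at finite $\Lambda$. The cutoff thus
truncates a convergent integral, as it does in a numerical
calculation. The gap equation becomes
\be
KM=V''(\phi)+\frac\hbar2\lambda Q\;,\qquad
K=1-\frac\hbar2L\lambda\;.
\label{K}
\ee
The map $K$ first becomes singular at the Landau pole
$\Lambda_L=(ea\mu/2)\exp(16\pi^2/\hbar\lambda_+)$. We fix $\theta<1$
and require, for $0\le t\le t_*$,
\be
\Lambda\ge\Lambda_0\;,\qquad \frac\hbar2L\lambda_+\le\theta\;.
\label{window}
\ee
Then $K\ge1-\theta$, $L\ge1/8\pi^2$, and $\hbar L$ is bounded.

\vskip7pt

The letter $C$ and the symbol $O(\cdot)$ will refer to constants that
depend on neither $\Lambda$ nor $\hbar$. Uniformity in $\hbar$ is
essential. It is what gives the bounds their content, since the window
(\ref{window}) extends to $\Lambda\sim\mu\,e^{{\rm const}/\hbar}$.

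\subsection{Energy density}

We define
\be
E=\frac12\dot\phi^2+{\cal V}(\phi,\hbar\Delta)+\hbar T
-\frac\hbar4L|M|^2\;,\qquad
T=\frac12\int_k\tr\,(P+k^2G-k)\;.
\label{E}
\ee
Equation (\ref{modes}) gives $\dot T=-\frac12M\cdot\dot Q$, while
Eqs.~(\ref{mean}) and (\ref{gap}) read
$\ddot\phi=-\partial_\phi{\cal V}$ and $M=2\partial_D{\cal V}$. Hence
\be
\dot E=\partial_t{\cal V}(\phi,\hbar\Delta)+\frac\hbar4\dot L|M|^2\;,
\qquad \dot L=-\frac{\dot a}{8\pi^2a}\;,
\label{Edot}
\ee
where $\partial_t$ acts only on the coefficients of $V$. In Minkowski
space $E$ is the conserved energy density. A lower bound is not
apparent from Eq.~(\ref{E}). The last term is negative, and
${\cal V}$ is evaluated on a matrix $\Delta$ that may have negative
eigenvalues.

\vskip7pt

The way out is to split $Q$ into its positive and negative parts,
\be
Q=\Gamma-LB\;,\qquad \Gamma\ge0\;,\quad B\ge0\;,\quad \Gamma B=0\;,
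\label{split}
\ee
and to use $\Gamma$ as a covariance and $B$ as a comparison mass
matrix. With $S=M-B$ we have $\Delta=\Gamma+LS$. Because ${\cal V}$ is
quadratic in $D$, and $\partial_D{\cal V}=M/2$ at $D=\hbar\Delta$,
\be
{\cal V}(\phi,\hbar\Gamma)={\cal V}(\phi,\hbar\Delta)
-\frac\hbar2L\,M\cdot S+\frac{\hbar^2}8L^2\,S\cdot\lambda S\;.
\ee
Using $2M\cdot S-|M|^2=|S|^2-|B|^2$, we obtain
\be
{\cal V}(\phi,\hbar\Delta)-\frac\hbar4L|M|^2
={\cal V}(\phi,\hbar\Gamma)+\frac\hbar4L\,S\cdot KS
-\frac\hbar4L|B|^2\;.
\label{id1}
\ee
Next we introduce the excitation energy above the vacuum of mass
matrix $B$, and the renormalized energy of that vacuum:
\begin{align}
{\cal N}&=\frac12\int_k\tr\Big[P+(k^2+B)G-\sqrt{k^2+B}\,\Big]\;,\\
F(B)&=\frac12\int_k\tr\Big[\sqrt{k^2+B}-k-\frac B{2k}\Big]
+\frac L4|B|^2\;.
\end{align}
Their sum is $T+\frac12B\cdot Q+\frac14L|B|^2$. By Eq.~(\ref{split}),
$B\cdot Q=-L|B|^2$, so that ${\cal N}+F=T-\frac14L|B|^2$. This absorbs
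the negative term in Eq.~(\ref{id1}) exactly, and we arrive at
\be
\boxed{\;E=\frac12\dot\phi^2+{\cal V}(\phi,\hbar\Gamma)
+\hbar{\cal N}+\hbar F(B)+\frac\hbar4L\,S\cdot KS\;.}
\label{main}
\ee

Each term is now bounded below. The second is a true Gaussian average
of $V$, and the last is nonnegative because $K>0$. For a unit
eigenvector $e$ of $B$, Eq.~(\ref{unc}) gives
$(e\cdot Ge)(e\cdot Pe)\ge1/4$. Each eigenvector therefore makes a
nonnegative contribution to the integrand of ${\cal N}$. Finally, at
fixed $B$,
\be
\frac{\partial F}{\partial\Lambda}=\frac{\Lambda^2}{4\pi^2}
\tr\Big[\sqrt{\Lambda^2+B}-\Lambda-\frac B{2\Lambda}
+\frac{B^2}{8\Lambda^3}\Big]\ge0\;,
\ee
since $\sqrt{1+x}\ge1+x/2-x^2/8$ for $x\ge0$. We may thus bound $F$ by
its value at $\Lambda=\Lambda_0$. Using $\sqrt{k^2+B}\ge k$ there, we
find
\be
F(B)\ge\frac{|B-\Lambda_0^2|^2-N\Lambda_0^4}{32\pi^2}\;.
\label{Fbound}
\ee
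Altogether, the shifted energy
${\cal E}=E+\hbar N\Lambda_0^4/32\pi^2$ satisfies
\be
{\cal E}\ge\frac12\dot\phi^2+{\cal V}(\phi,\hbar\Gamma)+\hbar{\cal N}
+\frac{\hbar|B-\Lambda_0^2|^2}{32\pi^2}
+\frac{1-\theta}4\,\hbar L|S|^2\;.
\label{coer}
\ee
In particular $E\ge\inf V-\hbar N\Lambda_0^4/32\pi^2$ for every
Gaussian state and every cutoff between $\Lambda_0$ and the Landau
pole.

\vskip7pt

The condition $\theta<1$ cannot be relaxed in general. Take $N=1$,
$K<0$ and $\phi=0$, and increase the occupation of the soft modes.
Then $T$ grows linearly with $Q$, and
$E=\hbar^2\lambda Q^2/8K+O(Q)$ tends to $-\infty$.

\subsection{Bounds on the evolution}
\label{bounds}

With $M$ given by Eq.~(\ref{K}), the equations of motion form an
ordinary differential equation with a smooth right hand side in the
Banach space of $(\phi,\dot\phi,G,H,P)$, where $G,H,P$ are integrable
over $k<\Lambda$. There is thus a unique local solution. Since
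Eq.~(\ref{modes}) is linear for given $M$, it can be continued as long
as $\phi$, $\dot\phi$ and $M$ stay bounded. To control these we use
\be
Y=1+|\phi|^2+\hbar\tr\Gamma\;,\qquad
Z=\dot\phi^2+\langle V_4\rangle+\hbar{\cal N}+\hbar|B|^2
+\hbar L|S|^2\;,
\ee
where $\langle\cdot\rangle$ now denotes the Gaussian average with mean
$\phi$ and covariance $\hbar\Gamma$.

\vskip7pt

The simplest case is Minkowski space with a confining potential,
meaning that $V\ge|\Phi|^2/C-C$. Then $E$ is constant, and
Eq.~(\ref{coer}) bounds $Y$ and $Z$ for all times.

\vskip7pt

In general the expansion does work on the system, and the curvature
terms can make a flat direction unstable. The lower bound on
$V_0(\pm\Phi)$ gives $|V_3|\le V_4+C(1+|\Phi|^2)$. Replacing $\Phi$ by
$\eta\Phi$, we get $|V_3|\le\eta V_4+C_\eta(1+|\Phi|^2)$ for every
$\eta>0$. On $[0,t_*]$ it follows that
\be
V\ge\frac12V_4-C(1+|\Phi|^2)\;,\qquad
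|\partial_tV|\le C(V_4+1+|\Phi|^2)\;.
\ee
The first inequality and Eq.~(\ref{coer}) give, for some $C_1$,
\be
Z/C_1\le E+C_1Y\;.
\label{ZY}
\ee
In Eq.~(\ref{Edot}) we write
$\partial_t{\cal V}(\phi,\hbar\Delta)=\langle\partial_tV\rangle
+\frac12\hbar L\,S\cdot\partial_tV''$. The last term is at most
$C(1+|\phi|)\hbar L|S|\le C(Y+Z)$. Also
$\hbar|M|^2\le2\hbar|B|^2+2\hbar|S|^2\le CZ$. Therefore
\be
\dot E\le C(Y+Z)\;.
\label{EYZ}
\ee

It remains to control $\Gamma$. Let $e$ be a unit eigenvector of
$\Gamma$ with positive eigenvalue. Then $Be=0$, so that its
contribution to the integrand of ${\cal N}$ is
$\nu_e=\frac12e\cdot(P+k^2G-k)e$. Put $x=e\cdot Ge-1/2k$. The
uncertainty relation gives $\nu_e\ge k^2x^2/(2x+1/k)$, and hence
\be
x\le\frac{2\nu_e}{k^2}+\sqrt{\frac{\nu_e}{k^3}}\;.
\ee
We use this for $k>k_1$, where $k_1\ge\max_t\Lambda_0$ is still to be
chosen. The integral of $k^{-3}$ over $k_1<k<\Lambda$ is at most $4L$.
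Summing over $e$ and applying the Schwarz inequality, we find
\be
\tr\Gamma\le\int_{k<k_1}\tr G+\frac{2{\cal N}}{k_1^2}
+2\sqrt{NL{\cal N}}\;.
\ee
With $Y_1=1+|\phi|^2+\hbar\int_{k<k_1}\tr G$ this implies
$Y\le Y_1+3Z/k_1^2+Ck_1^2$. We now fix $k_1$ so that also
$k_1^2\ge6C_1^2$. Equation (\ref{ZY}) then shows that there is a
constant $C_2$ for which
\be
\Psi=E+C_2Y_1\quad\text{satisfies}\quad Y_1+Y+Z\le C\Psi\;.
\ee
Finally, $|2\tr H|\le\tr(G+P)$ and
$\int_{k<k_1}\tr P\le2{\cal N}+C(1+|B|^2)$, so that
$\dot Y_1\le C(Y_1+Z)$. Together with Eq.~(\ref{EYZ}) this gives
$\dot\Psi\le C\Psi$.

\vskip7pt

Thus $E$, $Y$ and $Z$ stay bounded. So does
$\hbar\Delta=\hbar\Gamma+\hbar LS$, then $M$ by Eq.~(\ref{gap}), and
then $\hbar T$ by Eq.~(\ref{E}). We have proved:

\vskip7pt

\noindent{\bf Result I.} {\em Let $V_0$ be bounded below and let
Eq.~(\ref{window}) hold with $\theta<1$. For all initial mean fields
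and every Gaussian initial state with integrable correlators, the
renormalized Hartree equations have a unique solution on $[0,t_*]$,
and
\be
|\phi|+|\dot\phi|+|M|+\hbar|\Delta|+\hbar T\le C\;.
\label{apriori}
\ee
The constant depends only on $V$, $a$, $\mu$, $\theta$, $t_*$ and on
upper bounds for $E(0)$ and $Y_1(0)$. In Minkowski space the solution
exists for all times, and if $V$ is confining $C$ does not depend on
$t_*$.}

\subsection{Initial conditions}
\label{initial}

To compare different cutoffs we need the behavior of the hard modes.
We use occupation numbers and pair amplitudes, in the manner of
Ref.~\cite{zs}, but defined with the fixed frequency $\omega$:
\be
n=\frac12\Big[\omega G+\frac P\omega+i(H-H^T)-1\Big]\;,\qquad
c=\frac12\Big[\omega G-\frac P\omega+i(H+H^T)\Big]\;.
\ee
Then $G=[\frac12+\re(n+c)]/\omega$. With $W=M-\mu^2$, the pair
$y=(n,c)$ obeys
\be
\dot y={\cal L}y-\frac i{2\omega}(0,W)\;,\qquad
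{\cal L}y=-2i\omega\,(0,c)+\frac1\omega{\cal A}(W)y\;,
\label{ydot}
\ee
where a bar denotes complex conjugation and
\be
{\cal A}(W)y=\frac i2\Big((n+c)W-W(n+\bar c)\,,\;
-W(c+\bar n)-(c+n)W\Big)\;.
\ee
In the norm $|y|=|n|+|c|$ the first term of ${\cal L}$ generates an
isometry, and $|{\cal A}(W)y|\le2|W||y|$. The uncertainty relation
becomes
\be
\begin{pmatrix}n+1&c\\\bar c&\bar n\end{pmatrix}\ge0\;.
\label{unc2}
\ee

Initial states must be adapted to the initial motion if singularities
at $t=0$ are to be avoided \cite{bhp2}. We call the initial data
{\em admissible}, with constant $b$, if there are real symmetric
matrices $W_0$, $W_1$ with the following two properties. First,
$|\phi(0)|$, $|\dot\phi(0)|$, $|W_0|$, $|W_1|\le b$, and for all $k$
\be
|n|+\Big|c+\frac{W_0}{4\omega^2}+\frac{iW_1}{8\omega^3}\Big|
\le\frac b{\omega^4}\qquad(t=0)\;.
\label{adm}
\ee
Second, $W=W_0$ and $\dot W=W_1$ solve the gap equation and its first
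time derivative at $t=0$ in the limit $\Lambda\to\infty$. This limit
exists. Indeed $\dot Q=2\int_k{\rm Im}\,c$, and Eq.~(\ref{adm}) shows
that $Q+L(\mu^2+W_0)$ and $\dot Q+LW_1$ converge, with errors
$O(\Lambda^{-2})$ and $O(\Lambda^{-1})$.

\vskip7pt

The type of state used in Ref.~\cite{chm} is admissible: in Minkowski
space, take $\dot\phi(0)=0$ and the ground state of a positive
self-consistent mass matrix, with $W_1=0$. More generally one may take
$c=-W_0/4\omega^2-iW_1/8\omega^3$ and $n=|c|^2$, which satisfies
Eq.~(\ref{unc2}). The two consistency conditions then say that
$(W_0,W_1)$ equals its classical value plus $\hbar$ times a polynomial
in $(W_0,W_1)$. For any $\phi(0)$, $\dot\phi(0)$ and small $\hbar$
they are solved by iteration.

\vskip7pt

Now restrict admissible data to $k<\Lambda$. Since $K^{-1}$ is
bounded, the solution with cutoff has $W(0)=W_0+O(\Lambda^{-2})$ and
$\dot W(0)=W_1+O(\Lambda^{-1})$. The deviation from adiabatic
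behavior,
\be
r=y+\Big(0,\;\frac W{4\omega^2}+\frac{i\dot W}{8\omega^3}\Big)\;,
\label{r}
\ee
therefore satisfies $r(0)=O(\omega^{-4})$ for $k<\Lambda$. Inserting
this in Eq.~(\ref{ydot}) gives
$\dot y(0)=(0,-\dot W/4\omega^2)+O(\omega^{-3})$. Differentiating
Eq.~(\ref{ydot}) once, we see that the leading terms cancel again, so
that
\be
y(0)\,,\ \dot y(0)\,,\ \ddot y(0)=O(\omega^{-2})\;.
\label{y0}
\ee

We also need a bound on $y$ at later times. For any mode function $u$
write $[u]_j=\hbar\int_k|u|/\omega^j$, and note that
$\hbar\int_k\omega^{-3}\le C\hbar L\le C$. From the definitions,
\be
\int_k\omega\tr n=T+\frac{\mu^2}2\tr Q+O(L)\;.
\ee
At $t=0$ the left hand side and $Q$ are $O(L)$. Thus $E(0)$ and
$Y_1(0)$ are bounded in terms of $b$, and Result I applies. It gives
$\hbar\int_k\omega\tr n\le C$ at all $t\le t_*$. Equation (\ref{unc2})
implies $|c|^2\le(N+\tr n)\tr n$, and so
$|y|\le2\tr n+\sqrt{N\tr n}$. By the Schwarz inequality,
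\be
|W|\le C\;,\qquad [y]_2\le C\;.
\label{y2}
\ee

\subsection{Linear response}

Time derivatives of a solution, and differences of two solutions, obey
linear equations of the same form:
\begin{align}
\dot u&={\cal L}u+\frac1\omega{\cal A}(w)y-\frac i{2\omega}(0,w)
+\zeta\;,\label{lin1}\\
w&=\frac12\lambda d+f\;,\qquad
d=\hbar\int_k\frac{\re(u_n+u_c)}\omega+\hbar Lw\;.\label{lin2}
\end{align}
Here $u=(u_n,u_c)$, the matrix $w(t)$ is real and symmetric, $\zeta$
and $f$ are sources, and $W$ and $y$ satisfy Eq.~(\ref{y2}). We
estimate these equations in the norm
$\|w\|=\sup_{t\le t_*}e^{-\gamma t}|w(t)|$, with $\gamma$ large. From
here on we assume $\theta<1/2$.

\vskip7pt

We separate the response of the vacuum by writing $u=u^{(1)}+u^{(2)}$,
with
\be
u^{(1)}=\Big(0,\;-\frac i{2\omega}\int_0^tds\,
e^{-2i\omega(t-s)}w(s)\Big)\;.
\ee
Clearly $\|[u^{(1)}]_2\|\le C\|w\|/\gamma$. The rest satisfies
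$u^{(2)}(0)=u(0)$ and
$\dot u^{(2)}={\cal L}u^{(2)}+[{\cal A}(W)u^{(1)}+{\cal A}(w)y]/\omega
+\zeta$. Therefore
\be
[u^{(2)}]_1(t)\le[u]_1(0)+C\int_0^tds\,\Big([u^{(2)}]_1+[u^{(1)}]_2
+|w|\,[y]_2+[\zeta]_1\Big)\;,
\ee
and for large $\gamma$
\be
\|[u^{(2)}]_1\|\le2[u]_1(0)
+\frac C\gamma\big(\|w\|+\|[\zeta]_1\|\big)\;.
\label{u2}
\ee

The contribution of $u^{(1)}$ to $d$ is $-\hbar\,\Pi*w$, a retarded
convolution with the kernel
\be
\Pi(\tau)=\int_k\frac{\sin2\omega\tau}{2\omega^2}
=\frac1{4\pi^2}\int_\mu^{\sqrt{\Lambda^2+\mu^2}}d\omega\,
\frac k\omega\sin2\omega\tau
=\frac{1-\cos2\Lambda\tau}{8\pi^2\tau}+O(\mu)\;.
\ee
The error is uniform in $\tau$, because
$\int_\mu^\infty(1-k/\omega)\,d\omega<\mu$. The leading term is
nonnegative. Its Laplace transform is
$\ln(1+4\Lambda^2/\gamma^2)/16\pi^2$, which is at most $L(t)$ if
$\gamma\ge3\mu\max a$ and $\Lambda\ge\Lambda_0$. Hence
\be
|\Pi*w|(t)\le\big[L(t)+C/\gamma\big]\,e^{\gamma t}\|w\|\;.
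\label{Piw}
\ee
Equation (\ref{lin2}) now reads
\be
w=-\frac\hbar2K^{-1}\lambda\,(\Pi*w)+O\big([u^{(2)}]_1+|f|\big)\;.
\ee
The eigenvalues $x$ of $\hbar L\lambda/2$ lie between $-C$ and
$\theta<1/2$. The operator norm of $K^{-1}\hbar L\lambda/2$, which is
the largest value of $|x|/(1-x)$, is thus at most some $q<1$
independent of $\hbar$ and $\Lambda$. With Eqs.~(\ref{u2}) and
(\ref{Piw}) we obtain
\be
\|w\|\le(q+C/\gamma)\|w\|+C\big([u]_1(0)+\|[\zeta]_1\|+\|f\|\big)\;.
\ee
For $\gamma$ above a constant $\gamma_0$ the first term can be moved
to the left. The same two equations then bound $d$ and $u$, and
\be
\|w\|+\|d\|+\|[u]_2\|\le
C\big([u]_1(0)+\|[\zeta]_1\|+\|f\|\big)\;,
\label{resp}
\ee
with $C$ independent of $\gamma\ge\gamma_0$.

\subsection{Cutoff dependence}
\label{cutoff}

We apply Eq.~(\ref{resp}) three times. The exponent $\gamma$ will be
increased a finite number of times, always by amounts independent of
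$\hbar$ and $\Lambda$.

\vskip7pt

First take $u=\dot y$ and $w=\dot W$. Then $\zeta=0$, and
$f=dV''/dt+\frac12\hbar\dot L\lambda M$ is bounded by Result I.
Equation (\ref{y0}) gives $[u]_1(0)\le C$. Hence
$|\dot W|+[\dot y]_2\le Ce^{\gamma t}$.

\vskip7pt

Next take $u=\ddot y$ and $w=\ddot W$. Now
$\zeta=2{\cal A}(\dot W)\dot y/\omega$, so that
$[\zeta]_1\le4|\dot W|[\dot y]_2$, and
$f=d^2V''/dt^2+\frac12\hbar\lambda(\ddot LM+2\dot L\dot M)$. Both are
at most exponentially large, since $\ddot\phi$ is bounded by
Eq.~(\ref{mean}). Again $[u]_1(0)\le C$. We conclude that
\be
|\dot W|+|\ddot W|\le Ce^{\gamma t}\;.
\label{smooth}
\ee

This controls the hard modes. Equations (\ref{ydot}) and (\ref{r})
give
\be
\dot r={\cal L}r+\frac{(0,J)}{\omega^3}+O(e^{\gamma t}\omega^{-4})\;,
\qquad J=\frac i8\ddot W+\frac i4W^2\;,
\ee
where $J$ does not depend on $k$. Since $r(0)=O(\omega^{-4})$,
Gronwall's inequality yields
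\be
r=\Big(0,\;\frac1{\omega^3}\int_0^tds\,e^{-2i\omega(t-s)}J(s)\Big)
+O(e^{\gamma t}\omega^{-4})\;.
\label{rsol}
\ee

Now consider two cutoffs $\Lambda<\tilde\Lambda$ and the same
admissible data. A tilde marks the solution with the larger cutoff.
The modes between the two cutoffs contribute to $\tilde\Delta$ the
amount
\be
\Sigma=\int_{\Lambda<k<\tilde\Lambda}
\Big(\tilde G-\frac1{2k}+\frac{\tilde M}{4k^3}\Big)
=\int_{\Lambda<k<\tilde\Lambda}
\frac{\re(\tilde r_n+\tilde r_c)}\omega+O(\Lambda^{-2})\;.
\ee
The error term of Eq.~(\ref{rsol}) contributes
$O(e^{\gamma t}\Lambda^{-2})$. The leading term is the convolution of
$\tilde J$ with
\be
\int_{\Lambda<k<\tilde\Lambda}\frac{e^{-2i\omega\tau}}{\omega^4}
=\frac1{2\pi^2}\int d\omega\,\frac k{\omega^3}\,e^{-2i\omega\tau}
=O\Big(\min\Big\{\frac1\Lambda,\frac1{\Lambda^2\tau}\Big\}\Big)\;.
\ee
The second bound follows by partial integration, since $k/\omega^3$ is
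decreasing in this range. The integral of this kernel, in absolute
value and with weight $e^{-\gamma\tau}$, is $O(L/\Lambda^2)$. As
$\hbar L$ is bounded,
\be
\hbar|\Sigma|\le Ce^{\gamma t}/\Lambda^2\;.
\label{Sigma}
\ee

Finally take $u=\tilde y-y$ for $k<\Lambda$, $w=\tilde M-M$, and
$\delta\phi=\tilde\phi-\phi$. Equations (\ref{lin1}) and (\ref{lin2})
hold with $\tilde y$ in place of $y$, with $u(0)=0$ and $\zeta=0$, and
with
\be
f=V''(\tilde\phi)-V''(\phi)+\frac\hbar2\lambda\Sigma\;,\qquad
\hbar(\tilde\Delta-\Delta)=d+\hbar\Sigma\;.
\ee
Equation (\ref{resp}) gives
$\|w\|+\|d\|\le C(\|\delta\phi\|+\|\hbar\Sigma\|)$. The mean field
equation gives
$|\delta\ddot\phi|\le C(|\delta\phi|+|d|+\hbar|\Sigma|)$ with
vanishing initial data. It follows that
$\|\delta\phi\|\le C\gamma^{-2}(\|\delta\phi\|+\|\hbar\Sigma\|)$. For
large $\gamma$ all differences are therefore bounded by
$C\|\hbar\Sigma\|$, and Eq.~(\ref{Sigma}) completes the proof of:

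\vskip7pt

\noindent{\bf Result II.} {\em Let $V_0$ be bounded below, let the
initial data be admissible, and let $\Lambda<\tilde\Lambda$ both
satisfy Eq.~(\ref{window}) with $\theta<1/2$. Then for $0\le t\le t_*$
\be
|\tilde\phi-\phi|+|\tilde M-M|+\hbar|\tilde\Delta-\Delta|
\le\frac{C\,e^{\gamma t}}{\Lambda^2}\;.
\label{resII}
\ee
The constants $C$ and $\gamma$ depend only on $V$, $a$, $\mu$,
$\theta$, $b$ and $t_*$. In Minkowski space with a confining potential
they do not depend on $t_*$.}

\vskip7pt

The derivation of Eq.~(\ref{Sigma}) used only the bounds on $W$ and
its derivatives and $r(0)=O(\omega^{-4})$. It thus also applies if a
solution with cutoff $\Lambda$ is supplemented by all modes
$k>\Lambda$, started with $r(0)=O(\omega^{-4})$. The result solves the
dimensionally renormalized equations, without cutoff, up to a residual
$O(e^{\gamma t}/\Lambda^2)$.

\vskip7pt

To see the size of the error, consider a confining potential in
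Minkowski space and any two cutoffs with
$1/4\le\hbar L\lambda_+/2\le\theta$. The right hand side of
Eq.~(\ref{resII}) is then at most
\be
C\exp\Big(\gamma t-\frac{8\pi^2}{\hbar\lambda_+}\Big)\;.
\label{beyond}
\ee
The ambiguity caused by the Landau pole is smaller than any power of
the coupling for $t\le4\pi^2/(\gamma\hbar\lambda_+)$. This is much
longer than the time, of order $\ln(1/\hbar)$, which exponentially
growing fluctuations need to become important.

\subsection{One-loop equations}

We now ask whether the resummation was necessary. Consider Minkowski
space, a fixed cutoff $\Lambda\ge\Lambda_0$, and an even potential,
$A=g=0$. The one-loop equations are Eqs.~(\ref{modes}), (\ref{mean})
and (\ref{Delta}) with $M=V''(\phi)$. They conserve
$\frac12\dot\phi^2+V+\hbar(T+\frac12M\cdot Q+\frac14L|M|^2)$. Up to a
constant this equals $E_1=\frac12{\cal K}+U_2+U_4$, where
\be
{\cal K}=\dot\phi^2+\hbar\int_k\tr P\;,\qquad
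U_4=V_4(\phi)+\frac\hbar4L|V_4''(\phi)|^2
+\frac\hbar2V_4''(\phi)\cdot\int_kG\;,
\ee
and $U_2$ is $\frac12\hbar\int_k\tr(k^2+m)G$ plus a quadratic form in
$\phi$. Let ${\cal I}=|\phi|^2+\hbar\int_k\tr G$, and choose $\nu>0$
such that $U_2\ge-\frac12\nu^2{\cal I}$. The Schwarz inequality gives
$\dot{\cal I}^2\le4{\cal I}{\cal K}$.

\vskip7pt

If $V_4$ is convex, then $U_4\ge0$ and
${\cal K}\le2E_1+\nu^2{\cal I}$. In this case ${\cal I}$ grows at most
exponentially and all solutions are global.

\vskip7pt

If $V_4$ is not convex we use the concavity argument of Levine
\cite{levine}. Under $\phi\to s\phi$, $G\to s^2G$, the terms $U_2$ and
$U_4$ are homogeneous of degree two and four. The equations of motion
therefore give
\be
\ddot{\cal I}=2{\cal K}-4U_2-8U_4=6{\cal K}+4U_2-8E_1\;.
\ee
For $E_1\le0$ we get
${\cal I}\ddot{\cal I}\ge\frac32\dot{\cal I}^2-2\nu^2{\cal I}^2$, so
that $z={\cal I}^{-1/2}$ satisfies $\ddot z\le\nu^2z$. If
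$\dot{\cal I}(0)=2\beta{\cal I}(0)$ with $\beta>\nu$, then
\be
0<z(t)\le z(0)\Big[\cosh\nu t-\frac\beta\nu\sinh\nu t\Big]
\ee
as long as the solution exists. The right hand side vanishes at
$t=\nu^{-1}{\rm artanh}(\nu/\beta)$, and the solution cannot reach
this time.

\vskip7pt

Such data exist. Choose vectors $p$ and $v$ with
$v\cdot V_4''(p)v<0$, and a bounded function $h(k)\ge0$ supported in
$k<\mu$ with $\hbar\int_kh=1$. Take the pure Gaussian state
\be
\phi=sp\;,\quad\dot\phi=\beta\phi\;,\quad
G=\frac1{2\omega}+s^2h\,vv^T\;,\quad H=\beta G\;,\quad
P=\beta^2G+\frac14G^{-1}\;.
\ee
It has $\dot{\cal I}=2\beta{\cal I}$ and
\be
E_1=s^4\Big[V_4(p)+\frac\hbar4L|V_4''(p)|^2
+\frac12v\cdot V_4''(p)v\Big]+O(s^2)\;.
\ee
The bracket is negative if $v$ is long enough, and then $E_1<0$ for
large $s$. The conditions $E_1<0$ and $\beta>\nu$ are stable under
small changes of the data. We have shown:

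\vskip7pt

\noindent{\bf Result III.} {\em For an even stable potential in
Minkowski space and any fixed cutoff $\Lambda\ge\Lambda_0$, all
solutions of the renormalized one-loop equations exist for all times
if and only if $V_4$ is convex. Otherwise an open set of Gaussian
initial data leads to a divergence in finite time.}

\vskip7pt

The amplitude $s$ can be held fixed while $\Lambda\to\infty$ and
$\hbar\to0$ with $\hbar\Lambda^4$ bounded, so the initial masses can
lie far below the cutoff. For one field, and for the $O(N)$ model,
$V_4$ is convex. The instability is thus specific to systems of
coupled fields. By Result I the same data evolve regularly once the
fluctuations are included in the mass matrix.

\section{Physical applications}

We now turn to the two models of Ref.~\cite{chm}. We work in Minkowski
space, set $\hbar=1$, and let $\theta$ stand for $L\lambda_+/2$. In
both models $V\ge0$, and ${\cal E}=E+\Lambda_0^4/16\pi^2$ is
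conserved.

\subsection{Reheating}

The first model is
\be
V=\frac12m_\phi^2\phi^2+\frac12m_\chi^2\chi^2
+\frac{g^2}4\phi^2\chi^2\;,\qquad m_\phi^2>0\;,\quad m_\chi^2\ge0\;.
\ee
Here $\det V_4''=-\frac34g^4\phi^2\chi^2$. It is negative exactly when
both mean fields are nonzero, that is, when the fields mix. By Result
III the one-loop equations have singular solutions.

\vskip7pt

The eigenvalues of $\lambda$ are $2g^2$, $g^2$ and $-g^2$. Thus
$\theta=g^2L$ and $\Lambda_L=(e\mu/2)\exp(8\pi^2/g^2)$. Below this
scale Eq.~(\ref{coer}) gives, at all times,
\be
\phi^2+\Delta_{\phi\phi}\le\frac{2{\cal E}}{m_\phi^2}
+2\sqrt{\frac{L{\cal E}}{1-\theta}}\;,\qquad
|M-\Lambda_0^2|\le\sqrt{32\pi^2{\cal E}}
+2\sqrt{\frac{\cal E}{(1-\theta)L}}\;.
\ee
These bounds hold in the narrow and in the broad resonance regime,
whatever the mixing angle does. They include the case $m_\chi=0$ of
Ref.~\cite{chm}, which has a flat direction. For $m_\chi^2>0$ the
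potential is confining, and Eq.~(\ref{beyond}) applies as well.

\subsection{Supersymmetric Hybrid Inflation}

Writing $\chi$ for the field that becomes unstable, the second model
is \cite{chm,bks}
\be
V=\frac12m_\sigma^2\sigma^2+\frac{\kappa^2}4(\chi^2-2\sigma_c^2)^2
+\kappa^2\chi^2\sigma^2\;,\qquad m_\sigma^2\ge0\;.
\ee
Now $\det V_4''=6\kappa^4\chi^2(\chi^2-2\sigma^2)$ takes negative
values, and the one-loop equations again have singular solutions.
There can be no general bound on the fluctuations at that order.

\vskip7pt

The eigenvalues of $\lambda$ are $8\kappa^2$, $8\kappa^2$ and
$-2\kappa^2$. Hence $\theta=4\kappa^2L$ and
$\Lambda_L=(e\mu/2)\exp(2\pi^2/\kappa^2)$. For the coupling
$\kappa=2\times10^{-3}$ of Ref.~\cite{chm} this is no restriction in
practice. For its other choice, $\kappa=2$, one finds
$\Lambda_L\simeq189\,\mu$, and Result II requires $\Lambda$ below
about $16\,\mu$.

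\vskip7pt

At the end of inflation the energy is close to the height of the
potential, so we write ${\cal E}\le(1+\delta)\kappa^2\sigma_c^4$ with
$\delta\ge0$. Keeping only the second term of $V$ in Eq.~(\ref{coer}),
we have
\be
(\chi^2+\Gamma_{\chi\chi}-2\sigma_c^2)^2+4\chi^2\Gamma_{\chi\chi}
+2\Gamma_{\chi\chi}^2\le4(1+\delta)\sigma_c^4\;.
\ee
If $\Gamma_{\chi\chi}\ge2\sigma_c^2/3$, the left hand side is smallest
at $\chi=0$. In every case, therefore,
$\Gamma_{\chi\chi}\le\frac23(1+\sqrt{1+3\delta})\,\sigma_c^2$. The
last term of Eq.~(\ref{coer}) bounds $\Delta-\Gamma=LS$, and we obtain
\be
\Delta_{\chi\chi}(t)\le\sigma_c^2\left[
\frac23\Big(1+\sqrt{1+3\delta}\Big)
+\sqrt{\frac{(1+\delta)\,\theta}{1-\theta}}\;\right]
\qquad\text{for all }t\;.
\label{hybrid}
\ee
For small $\delta$ and $\theta$ the bound tends to $4\sigma_c^2/3$.
The variance of the unstable field then cannot exceed two thirds of
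the square of its vacuum expectation value, up to these corrections.
This holds for any Gaussian initial state of the given energy,
including those with chaotic mean field trajectories. It turns the
saturation of the fluctuations, seen numerically in
Refs.~\cite{chm,bh}, into a proven bound for the resummed equations of
this model.

\section{Conclusion}

We have studied the renormalized Hartree dynamics of $N$ coupled
scalar fields with an arbitrary stable renormalizable potential in an
expanding background. The identity (\ref{main}) shows that classical
stability survives renormalization all the way to the Landau pole,
although neither the renormalized variance nor the map $\lambda$ is
positive. It leads to global solutions with bounds that are uniform in
the cutoff. These bounds in turn show that the cutoff enters the
nonlinear evolution only at order $\Lambda^{-2}$. The one-loop
equations lack this stability in the standard two-field models of
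preheating.

\vskip7pt

The results have definite limits. They concern the Hartree equations
for homogeneous states, and do not estimate the effects of scattering.
The scale factor is prescribed and is not obtained from the Friedmann
equation. The error estimate requires $\theta<1/2$, while stability
holds for $\theta<1$. Finally, the singular one-loop solutions were
constructed at finite cutoff from highly occupied states. We have not
shown that they are reached from the vacuum data simulated in
Ref.~\cite{chm}. Including the gravitational back reaction is the
natural next step.

\end{document}
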